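\documentclass[11pt]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\title{Lectures on the Projective Dimension of Topological Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\chapter*{Lectures on the Projective Dimension of Topological Abelian Groups}

\section*{Preface}

These notes show that every non-discrete Polish abelian group has infinite projective dimension. We prove this relative to epimorphisms with continuous sections, which settles a conjecture of Nummela from 1973, and also in the category of Polish abelian groups with all of its exact sequences.

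The second result has consequences for measurable group cohomology. It gives an $F$-space on which the circle acts trivially with non-zero cohomology in every degree $\geq 2$, answering a question of Austin and Moore. It also gives an extension of $\R$ by an $F$-space that is not a vector space.

\newpage

\section{Lecture I: Introduction}

Every subgroup of a free abelian group is free, and so the homological algebra of abelian groups stops at $\Ext^1$. How much of this survives when the groups carry a topology?

For groups that are close to Lie groups, all of it does. Fulp and Griffith, \cite{FG}, proved that $\Ext^n$ vanishes for $n\geq 2$ in the category of locally compact abelian groups. Casarosa, Codenotti and Lupini, \cite{CCL}, obtained the same for pro-Lie Polish abelian groups. In the other direction, some Banach spaces have infinite homological dimension in the category of Banach spaces, cf.~\cite{Wodzicki}, \cite{CCG}. One might conclude that higher extensions are a feature of large groups. We will see that they are present already for $\R$, for the circle and for $\Z_p$, once general coefficients are allowed.

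There are two standard ways to pose the question. The older one uses all Hausdorff topological abelian groups, and restricts the epimorphisms.

\begin{definition}
A continuous surjective homomorphism of Hausdorff topological abelian groups is \emph{weakly split} if it has a continuous section, not necessarily additive. A group $Q$ is \emph{projective} if continuous homomorphisms from $Q$ lift along weakly split maps. A \emph{finite projective resolution} of $G$ is an exact sequence
\[
0\to Q_{n-1}\to\ldots\to Q_0\to G\to 0
\]
with projective $Q_j$, in which each map is weakly split onto its image.
\end{definition}

Nummela, \cite{Nummela}, conjectured that not every group has projective dimension at most one in this sense. The problem is raised again as open in \cite{WeakSplit}. Our first theorem proves the conjecture in a strong form.

\begin{theorem}\label{thm:ws}
Let $G$ be a non-discrete abelian group that is Polish or locally compact. Then $G$ has no finite projective resolution.
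\end{theorem}

\begin{warning}
As we understand them, \cite{Nummela} and \cite{MMO} state that compact abelian groups, and more generally $k_\omega$-groups, have projective dimension at most one. Read in the category of topological \emph{abelian} groups, this is incompatible with Theorem~\ref{thm:ws}. Here the abelian and non-abelian theories differ. The kernel of the map from the free group on $G$ to $G$ has a basis of elements of the form $[x][y][xy]^{-1}$. Their abelian counterparts $[x]+[y]-[x+y]$ satisfy the cocycle identity, and are not a basis. We have not checked the arguments of these two papers, and nothing below depends on them.
\end{warning}

The second way uses only Polish abelian groups, and allows all sequences of continuous homomorphisms that are exact algebraically. This is a quasi-abelian category, cf.~\cite{Lupini}, and we write $\Ext^n$ for its Yoneda Ext groups. We write $H^n(G,A)$ for group cohomology with Borel cochains and trivial action; for locally compact $G$, this is Moore's measurable cohomology, \cite{Moore}. An \emph{$F$-space} is a separable, completely metrizable real topological vector space.

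\begin{theorem}\label{thm:main}
Let $G$ be a non-discrete Polish abelian group. There is a Polish abelian group $A$ such that
\[
\Ext^n(G,A)\neq 0\qquad\text{and}\qquad H^{n+1}(G,A)\neq 0\qquad\text{for all } n\geq 1.
\]
If $G$ has no open subgroup of finite exponent, one can take $A$ to be an $F$-space.
\end{theorem}

The condition in the last sentence is necessary, see Remark~\ref{rem:sharp}.

Austin and Moore proved that the measurable cohomology of a compact metrizable group with values in a locally convex $F$-space vanishes in positive degrees, \cite[Theorem A]{AM}. They asked whether it can be non-zero without local convexity, \cite[Question 4.2]{AM}; Monod, \cite{Monod}, records the analogous question for continuous cohomology as open. For compact abelian groups acting trivially, Clausen and Scholze obtained vanishing in the condensed setting for all $p$-liquid coefficients, which include the $p$-Banach spaces, \cite[Lecture X]{Analytic}. Theorem~\ref{thm:main} shows that for general $F$-spaces vanishing fails in every degree $\geq 2$, even for the trivial action of the circle.

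Why should the theorems be true? Here is an outline. The function $(x_0,x_1)\mapsto x_1-x_0$ is a translation-invariant $1$-cocycle on $G$. Lift it step by step through a resolution by free groups. If the resolution stops, we arrive at a cocycle with values in a free abelian group. By the Baire category theorem, the values of all the lifts have bounded word length on an open set. Now restrict to a finite random sample of points, cone off the cocycle, and walk back down. At the bottom, $x_1-x_0$ has been written as the difference of a word determined by $x_1$ alone and a word determined by $x_0$ alone. But everything is translation-invariant, so a single point carries no information. Thus $x_1-x_0$ takes only boundedly many values, which is absurd.

Free topological groups are rarely Polish, so for Theorem~\ref{thm:main} we resolve instead by groups of integer sequences with weighted $\ell^1$-norms. Groups of this kind are used by Clausen and Scholze, who present $\R$ as a quotient of their ring $\Z((T))_r$ and exploit the different scaling of the norms on source and target, \cite[Lectures VI--IX]{Analytic}. We need weights that decay far more slowly than their geometric ones.\footnote{The finite part of the argument also has precedents. Filling a cocycle by a cone over a well-chosen vertex is used by Gromov, \cite{Gromov}. The distinction between frequent and rare labels is in the spirit of the fat faces of Evra--Kaufman, \cite{EK}, and of the treatment of small cocycles in \cite{AM}.}

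\newpage

\section{Lecture II: Cochains on a finite sample}

This lecture contains the part of the argument that is common to both theorems. We begin with the sets from which the samples are drawn.

\begin{lemma}\label{lem:small}
Let $G$ be a non-discrete Hausdorff topological abelian group, $U$ an open neighborhood of $0$, and $N\geq 1$. There is a finite set $\Phi\subset G$ containing $0$ with
\[
|\Phi|\geq N,\qquad \Phi-\Phi\subset U,\qquad |\Phi-\Phi|\leq 2|\Phi|.
\]
If $G$ has no open subgroup of finite exponent, one can also arrange that $qd\neq 0$ for all non-zero $d\in\Phi-\Phi$ and all $1\leq q\leq N$.
\end{lemma}

\begin{proof}
If $G$ has no open subgroup of finite exponent, then every neighborhood of $0$ contains elements of order $>N^2$ (possibly infinite). Pick such a $g$ with $kg\in U$ for $|k|<N$, and let $\Phi=\{0,g,\ldots,(N-1)g\}$.

Otherwise, we may assume that $G$ has finite exponent. If $\Phi\subset U$ is a finite subgroup, then $\Phi+\Z g\subset U$ for all $g$ close to $0$, and we can pick such a $g$ outside $\Phi$. Thus $U$ contains arbitrarily large finite subgroups.
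\end{proof}

The next lemma says precisely in which sense one point carries no information.

\begin{lemma}\label{lem:sample}
Let $X$ be a finite set, $g\in G^X$, and let $\Phi\subset G$ be a finite set containing $0$ with $|\Phi-\Phi|\leq 2|\Phi|$. Assume that for $\sigma\subset X$ and $x\in G^X$ we are given a set $\Lambda_\sigma(x)$, such that:
\begin{enumerate}
\item it depends only on $(x_i)_{i\in\sigma}$, and does not change if the same element of $G$ is added to all $x_i$;
\item it has at most $L$ elements when $x\in g+(\Phi-\Phi)^X$, where $L\geq 1$.
\end{enumerate}
Then there is a set $H$ with $|H|\leq 2|X|\,16^{|X|}L^2$ and the following property. If $x$ is chosen uniformly from $g+\Phi^X$, then with probability at least $\tfrac12$,
\begin{equation}\label{eq:meet}
\Lambda_\sigma(x)\cap\Lambda_{\sigma'}(x)\subset H\qquad\text{whenever } |\sigma\cap\sigma'|\leq 1.
\end{equation}
\end{lemma}

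\begin{proof}
Put $k=|X|$ and $\lambda=(2\cdot 4^kL)^{-1}$. Let $H$ be the set of all $s$ such that
\[
\mathbb P\big(s\in\Lambda_\sigma(x)\mid x_i=g_i+\varphi\big)>\lambda
\]
for some $\sigma\subset X$, $i\in X$ and $\varphi\in\Phi$.

To bound $H$, let $D_i$ be the set of $y\in g+(\Phi-\Phi)^X$ with $y_i=g_i$. Condition on $x_i=g_i+\varphi$ and subtract $\varphi$ from all coordinates of $x$. The result is uniformly distributed on a subset of $D_i$ of density at least $2^{-k}$. By (1), any $s$ as above therefore lies in $\Lambda_\sigma(y)$ for a proportion at least $2^{-k}\lambda$ of all $y\in D_i$. By (2), each of the $k2^k$ pairs $(\sigma,i)$ contributes at most $2^kL/\lambda$ elements to $H$, which gives the bound.

Now let $|\sigma\cap\sigma'|\leq 1$, and condition on $(x_i)_{i\in\sigma}$. This fixes $\Lambda_\sigma(x)$, and fixes at most one of the coordinates on which $\Lambda_{\sigma'}(x)$ depends. So each element of $\Lambda_\sigma(x)\setminus H$ lies in $\Lambda_{\sigma'}(x)$ with conditional probability at most $\lambda$. Summing over all pairs, \eqref{eq:meet} fails with probability at most $4^kL\lambda=\tfrac12$.
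\end{proof}

Next, we fix the index set of the sample. Let $n\geq 1$. Define finite ordered sets by
\[
X_0=\{\alpha<\beta\},\qquad X_j=X_{j-1}\sqcup Y_j,\qquad |Y_j|=2^{2^{|X_{j-1}|}}+1,
\]
where the elements of $Y_j$ come after those of $X_{j-1}$, and let $X=X_n$. We stress that $X$ depends only on $n$. A $j$-cochain on a finite ordered set is a function on its subsets with $j+1$ elements, and $\delta$ is the usual coboundary.

The cochains will take values in complexes of the following kind.

\begin{definition}\label{def:complex}
Let $M\geq 1$ and $\eta\geq 0$. An \emph{$(M,\eta)$-complex} consists of:
\begin{enumerate}
\item disjoint sets $S_0,\ldots,S_n$ of \emph{labels} with weights $w(s)>0$, giving the real Banach spaces
\[
V_j=\Big\{a\in\R^{S_j}\ \Big|\ |a|:=\sum_s w(s)|a_s|<\infty\Big\}
\]
with basis vectors $[s]$;
\item linear maps $\partial:V_j\to V_{j-1}$ of norm at most $M$, such that $\partial^2=0$ and each $\partial[s]$ has integer coordinates;
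\item a set of labels called \emph{coarse}, such that the coordinate projection $\pi$ onto the coarse labels satisfies $|\partial(1-\pi)a|\leq\eta|a|$ for all $a\in V_j$, $j\geq 1$.
\end{enumerate}
The \emph{children} of a label $s\in S_j$, $j\geq 1$, are the labels in the support of $\pi\partial[s]$.
\end{definition}

\begin{proposition}\label{prop:descent}
Fix an $(M,\eta)$-complex. For $0\leq j<n$, let $u_j$ be a $(j+1)$-cochain on $X$ with values in $V_j$, and let $b_n$ be an $n$-cochain on $X$ with values in $V_n$. Assume that all their values have norm at most $M$, that
\[
\delta u_{j-1}=\partial u_j\qquad (1\leq j<n),
\]
and that all values of $\delta(u_{n-1}-\partial b_n)$ have norm at most $\eta$.

Let $\Lambda_\sigma$, $\sigma\subset X$, be finite sets of labels that increase with $\sigma$, are closed under passing to children, and contain $\supp\pi u_j(\sigma)$ and $\supp b_n(\sigma)$ whenever these are defined. Let $H$ be a set that contains $\Lambda_\sigma\cap\Lambda_{\sigma'}$ whenever $|\sigma\cap\sigma'|\leq 1$. Then
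\[
\pi u_0(\alpha,\beta)=\pi\partial c+h+e,
\]
where $c\in V_1$ is supported in $\Lambda_X$, the vectors $h,e\in V_0$ are supported on coarse labels, $h$ is supported in $H$, and
\[
|c|\leq C,\qquad |h|\leq C,\qquad |e|\leq C\eta.
\]
The constant $C$ depends only on $n$ and $M$. If all values of the $u_j$ and of $b_n$ have integer coordinates, so do $c$, $h$ and $e$.
\end{proposition}

\begin{proof}
We write $C$ for varying constants that depend only on $n$ and $M$.

Let $\sigma\subset X_j$. Say that a label $s$ is \emph{$j$-attached} to $\sigma$ if for every choice of points $y_i\in Y_i$, $j<i\leq n$, there are points $y_i'\in Y_i\setminus\{y_i\}$ with
\[
s\in\Lambda_{\sigma\cup\{y'_{j+1},\ldots,y'_n\}}.
\]
For $j=n$ this just means $s\in\Lambda_\sigma$. We need three properties.
\begin{enumerate}
\item[(a)] All labels in $\Lambda_\sigma$ are $j$-attached to $\sigma$, and so are the children of labels that are $j$-attached to $\sigma$. This is clear.
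\item[(b)] Let $\sigma\subset X_{j-1}$, and let $y\neq y'$ in $Y_j$. A label that is $j$-attached to both $\sigma\cup\{y\}$ and $\sigma\cup\{y'\}$ is $(j-1)$-attached to $\sigma$. Indeed, one of $y,y'$ differs from any prescribed point of $Y_j$.
\item[(c)] A label that is $0$-attached to $\{\alpha\}$ or to $\{\beta\}$ lies in $H$. Indeed, apply the definition once, and then again to the points just obtained. This puts the label into $\Lambda_\sigma\cap\Lambda_{\sigma'}$ for two sets that meet in a single point.
\end{enumerate}

By descending induction on $j$, we construct $j$-cochains $b_j$ on $X_j$ with values in $V_j$, such that $|b_j(\sigma)|\leq C$, all labels in $\supp b_j(\sigma)$ are $j$-attached to $\sigma$, and, if $j\geq 1$, the cochain
\[
z_j=u_{j-1}-\partial b_j
\]
on $X_j$ satisfies $|\delta z_j|\leq C\eta$ everywhere. For $j=n$ this is the hypothesis.

Assume that $b_j$ is given, with $j\geq 1$, and let $z=\pi z_j$. Then $|z|\leq C$ and $|\delta z|\leq C\eta$. By (a), all labels in $\supp z(\sigma)$ are $j$-attached to $\sigma$. For a label $s$ and a point $y\in Y_j$, consider the set
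\[
\{\sigma\subset X_{j-1}\mid |\sigma|=j,\ z(\sigma\cup\{y\})_s\neq 0\}.
\]
There are fewer than $|Y_j|$ possibilities for it. So for each $s$, there are two points $y_s\neq y_s'$ of $Y_j$ that give the same set. We cone off each coordinate from its own vertex, putting
\[
b_{j-1}(\sigma)_s=(-1)^jz(\sigma\cup\{y_s\})_s.
\]
Then $|b_{j-1}(\sigma)|\leq\sum_{y\in Y_j}|z(\sigma\cup\{y\})|\leq C$. Every label $s$ in the support of $b_{j-1}(\sigma)$ is coarse, and occurs in both $z(\sigma\cup\{y_s\})$ and $z(\sigma\cup\{y'_s\})$. By (b), it is $(j-1)$-attached to $\sigma$. For a subset $\rho\subset X_{j-1}$ with $j+1$ elements, we have
\[
\delta b_{j-1}(\rho)_s-z(\rho)_s=(-1)^j\delta z(\rho\cup\{y_s\})_s,
\]
and therefore
\begin{equation}\label{eq:cone}
|\pi z_j-\delta b_{j-1}|\leq C\eta\qquad\text{on } X_{j-1}.
\end{equation}
If $j\geq 2$, then $\delta u_{j-2}=\partial u_{j-1}=\partial z_j$, so
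\[
\delta z_{j-1}=\partial(z_j-\delta b_{j-1})=\partial(1-\pi)z_j+\partial(\pi z_j-\delta b_{j-1}).
\]
Both terms have norm at most $C\eta$, which completes the induction.

Finally, take $c=b_1(\alpha,\beta)$, $h=b_0(\beta)-b_0(\alpha)$ and $e=\pi z_1(\alpha,\beta)-h$. The assertions follow from (c) and from \eqref{eq:cone} for $j=1$. All steps of the construction preserve integrality.
\end{proof}

\newpage

\section{Lecture III: Weakly split resolutions}

We can now prove Theorem~\ref{thm:ws}. No error terms occur here, so this is also a model for the proof of Theorem~\ref{thm:main}.

Recall that the free abelian topological group $A(Z)$ on a Tychonoff space $Z$ is Hausdorff, and is algebraically free on elements $[s]$, $s\in Z$, cf.~\cite[Chapter 7]{AT}. A \emph{word of length $\leq M$ in $T\subset Z$} is a sum of at most $M$ elements $\pm[s]$ with $s\in T$.

If $T$ is closed, these words form a closed subset of $A(Z)$. Indeed, let $\overline T$ be the closure of $T$ in the Stone--\v Cech compactification $\beta Z$. The words of length $\leq M$ in $\overline T$ form a compact subset of $A(\beta Z)$, and our set is its preimage.

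\begin{proof}[Proof of Theorem~\ref{thm:ws}]
Assume that $0\to Q_{n-1}\to\ldots\to Q_0\to G\to 0$ is a finite projective resolution. Using the continuous sections, we successively find continuous maps $v_j:G^{j+2}\to Q_j$, invariant under diagonal translation, such that $v_0(x_0,x_1)$ lifts $x_1-x_0$ and $v_j$ lifts $\delta v_{j-1}$. As the first map of the resolution is injective, $\delta v_{n-1}=0$.

The canonical map $p_j:A(Q_j)\to Q_j$ is weakly split. By projectivity, it has a continuous additive section $i_j$. Let $\partial:A(Q_j)\to A(Q_{j-1})$ be the composite of $p_j$, the differential, and $i_{j-1}$. Let $\varepsilon:A(Q_0)\to G$ be the composite of $p_0$ and the augmentation, and put $u_j=i_jv_j$. Then $\partial^2=0$, $\varepsilon\partial=0$, and
\[
\varepsilon u_0(x_0,x_1)=x_1-x_0,\qquad \partial u_j=\delta u_{j-1},\qquad \delta u_{n-1}=0.
\]

For an integer $M\geq 1$, define closed sets $T_j^M\subset Q_j$ and $W_j^M\subset A(Q_j)$ as follows. Start with $T_0^M=Q_0$. Let $W_j^M$ be the set of words of length $\leq M$ in $T_j^M$, and let $T_{j+1}^M$ be the set of $s\in Q_{j+1}$ with $\partial[s]\in W_j^M$. By induction on $j$, these sets increase with $M$ and exhaust $Q_j$ and $A(Q_j)$.

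Let $X$ be the ordered set of the last lecture. Any $x\in G^X$ turns the $u_j$ into cochains on $X$, by evaluation at $(x_i)_{i\in\sigma}$. Let $\Omega_M\subset G^X$ be the set of $x$ for which all values of each $u_j$ on $X$ lie in $W_j^M$. These are closed sets that cover the Baire space $G^X$, so some $\Omega_M$ has an interior point $g$. Fix $M$ and $g$. By Lemma~\ref{lem:small}, there are arbitrarily large finite sets $\Phi\ni 0$ with $|\Phi-\Phi|\leq 2|\Phi|$ and $g+(\Phi-\Phi)^X\subset\Omega_M$.

We get an $(M,0)$-complex by taking $S_j=T_j^M$ for $j<n$ and $S_n=\emptyset$, with all weights equal to $1$ and all labels coarse. For $x\in G^X$, let $\Lambda_\sigma(x)$ be the smallest set of generators that contains the supports of all $u_j(\rho)$, $\rho\subset\sigma$, and that contains $\supp\partial[s]$ along with $s$. On $\Omega_M$, its size is bounded in terms of $n$ and $M$.

Apply Lemma~\ref{lem:sample}, and then Proposition~\ref{prop:descent} with $b_n=0$. We find a set $H$ of size at most $C$ such that, for at least half of all $x\in g+\Phi^X$,
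\[
u_0(\alpha,\beta)=\partial c+h,
\]
where $c\in A(Q_1)$ (or $c=0$ if $n=1$) and $h$ is a word of length $\leq C$ in $H$. Here $C$ does not depend on $\Phi$. Applying $\varepsilon$, we see that with probability at least $\tfrac12$, the difference $x_\beta-x_\alpha$ lies in a fixed set whose size is bounded independently of $\Phi$. But $x_\beta-x_\alpha$ takes any given value with probability at most $1/|\Phi|$. For large $\Phi$, this is a contradiction.
\end{proof}

\newpage

\section{Lecture IV: Resolutions by weighted lattices}

From now on, $G$ is a non-discrete Polish abelian group. Fix a complete invariant metric on $G$, and write $|x|$ for the distance from $x$ to $0$. We treat the two assertions of Theorem~\ref{thm:main} together, by choosing a coefficient ring $k$. One may always take $k=\Z$. One may take $k=\R$ if $G$ has no open subgroup of finite exponent.

We first fix a sequence of scales. For $m\geq 1$, let $N_m=2^{2^m}$. Apply Lemma~\ref{lem:small} with $N=N_m$ and with $U$ the open ball of radius $1/m$, to get a set $\Phi_m$. Choose $0<r_m\leq 1$ such that
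\begin{equation}\label{eq:separated}
|qd|\geq r_m\qquad\text{for all non-zero } d\in\Phi_m-\Phi_m,
\end{equation}
where $q=1$ if $k=\Z$, and $q$ runs through $1,\ldots,N_m$ if $k=\R$. Put $\tau_1=1$, and for $m\geq 2$ choose
\[
0<\tau_m\leq\min(\tau_{m-1}/2,\ r_m/N_m).
\]

Let $\omega:[0,\infty)\to[0,\infty)$ be the continuous increasing function with $\omega(0)=0$ and $\omega(\tau_m)=1/m$, which is affine on each interval $[\tau_{m+1},\tau_m]$, and has $\omega(t)=t$ for $t\geq 1$. The sequence $m\tau_m$ is non-increasing, so $\omega(t)/t$ is non-increasing in $t$. Consequently $\omega$ is subadditive, $\omega(t)\geq t$, and
\begin{equation}\label{eq:gain}
t\leq m\tau_m\,\omega(t)\qquad\text{for } 0\leq t\leq\tau_m.
\end{equation}
Thus a quantity that $\omega$ regards as smaller than $1/m$ is in fact extremely small.

Now we build the resolution. Put $K_0=G$. Given $K_j$ with its norm, choose a countable dense subset $S_j$ of $K_j\setminus\{0\}$, with weights $w(s)=\omega(|s|)$. Let
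\[
F_j=\Big\{a\in\Z^{S_j}\ \Big|\ |a|:=\sum_s w(s)|a_s|<\infty\Big\}.
\]
This is a Polish abelian group. As $|s|\leq w(s)$, the formula $a\mapsto\sum_s a_ss$ defines a homomorphism $F_j\to K_j$ that does not increase norms. Let $K_{j+1}\subset F_j$ be its kernel, with the restricted norm.

\begin{lemma}
The map $F_j\to K_j$ is surjective.
\end{lemma}

\begin{proof}
Given $x_0\in K_j$, choose $s_1,s_2,\ldots\in S_j$ such that the remainders $x_i=x_{i-1}-s_i$ satisfy $\omega(|x_i|)\leq 2^{-i}$, stopping if a remainder is zero. Then $w(s_i)\leq\omega(|x_{i-1}|)+\omega(|x_i|)$ is summable. So $\sum_i[s_i]$ converges in $F_j$, and it maps to $x_0$.
\end{proof}

We obtain a resolution
\[
\ldots\xrightarrow{\partial}F_2\xrightarrow{\partial}F_1\xrightarrow{\partial}F_0\xrightarrow{\varepsilon}G\to 0.
\]
Let $V_j$ be the real Banach space attached to $(S_j,w)$ as in Definition~\ref{def:complex}. Then $\partial$ extends to linear maps $V_j\to V_{j-1}$ of norm at most $1$, with $\partial^2=0$.

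To obtain $F$-spaces, we need an intermediate completion. Let
\[
F_j^k=\Big\{a\in k^{S_j}\ \Big|\ \|a\|:=\sum_s w(s)\,\omega(|a_s|)<\infty\Big\}.
\]
Then $F_j^\Z=F_j$, on which $\|\cdot\|=|\cdot|$. The space $F_j^\R$ is an $F$-space, scalar multiplication being continuous by dominated convergence. It is contained in $V_j$, with $|a|\leq\|a\|$. Subadditivity of $\omega$ gives $\|tv\|\leq\omega(|t|)\,|v|$ for real $t$ and integer vectors $v$. Hence $\partial$ maps $F_j^k$ to $F_{j-1}^k$, with $\|\partial a\|\leq\|a\|$.

For $n\geq 1$, define
\[
A_n=F_n^k\big/\,\overline{\partial F_{n+1}^k}.
\]
This is a Polish abelian group, and an $F$-space if $k=\R$. There is a continuous homomorphism $K_n\cong F_n/\partial F_{n+1}\to A_n$. Let $\xi_n\in\Ext^n(G,A_n)$ be the push-out along it of
\[
0\to K_n\to F_{n-1}\to\ldots\to F_0\to G\to 0.
\]

Let $C^j(G,-)$ denote translation-invariant Borel $j$-cochains, as recalled in the appendix. Using Borel sections, choose $u_j\in C^{j+1}(G,F_j)$ for all $j\geq 0$ with
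\[
\varepsilon u_0(x_0,x_1)=x_1-x_0,\qquad \partial u_j=\delta u_{j-1}.
\]
The following statement is the heart of the matter. It will be proved in the next lecture.

\begin{theorem}\label{thm:key}
Let $n\geq 1$. There is no $b\in C^n(G,F_n^k)$ with $\delta(u_{n-1}-\partial b)=0$.
\end{theorem}

\begin{proof}[Theorem~\ref{thm:key} implies Theorem~\ref{thm:main}]
By the appendix, $\xi_n$ has an image in $H^{n+1}(G,A_n)$, which is represented by the image of $u_n$ in $C^{n+1}(G,A_n)$. Assume that this is a coboundary, and lift a primitive to $b\in C^n(G,F_n^k)$. Then $u_n-\delta b$ takes values in the closure of $\partial F_{n+1}^k$, on which $\partial$ vanishes. Thus $\delta u_{n-1}=\partial u_n=\delta\partial b$, contradicting Theorem~\ref{thm:key}.

It follows that $H^{n+1}(G,A_n)\neq 0$ and $\xi_n\neq 0$. Now take $A=\prod_{n\geq 1}A_n$, which has each $A_n$ as a direct factor.
\end{proof}

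\section*{Appendix to Lecture IV: Recollections on Borel cohomology}

For Polish abelian groups $G$ and $A$, let $C^j(G,A)$ be the group of Borel maps $G^{j+1}\to A$ that are invariant under diagonal translation, with
\[
\delta f(x_0,\ldots,x_{j+1})=\sum_i(-1)^if(x_0,\ldots,\widehat{x_i},\ldots,x_{j+1}).
\]
Its cohomology is $H^j(G,A)$. For locally compact $G$, one gets the same groups after identifying cochains that agree almost everywhere, \cite[Theorem 5]{Moore}.

Every continuous surjective homomorphism of Polish groups is open and has a Borel section, cf.~\cite[Section 12]{Kechris}. So $C^j(G,-)$ is exact, and short exact sequences of coefficients give natural connecting maps. An exact sequence
\[
0\to A\to B_{n-1}\to\ldots\to B_0\to G\to 0
\]
thus gives a composite of $n$ connecting maps $H^1(G,G)\to H^{n+1}(G,A)$. We evaluate it on the class of $(x_0,x_1)\mapsto x_1-x_0$. By naturality, the result depends only on the Yoneda class of the sequence, is compatible with push-outs in $A$, and vanishes for the zero class. This defines the map
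\[
\Ext^n(G,A)\to H^{n+1}(G,A)
\]
used above. Explicitly, one lifts $x_1-x_0$ to $u_0$, lifts each $\delta u_{j-1}$ to $u_j$, and takes the class of $\delta u_{n-1}$.

\newpage

\section{Lecture V: End of proof}

It remains to prove Theorem~\ref{thm:key}. The cochains now have infinite support, so we must truncate them. At scale $m$, the truncations will have size polynomial in $m$, while the errors will be of the order of $\tau_m$, which is doubly exponentially small.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Assume that $b$ exists. Let $X$ be the ordered set of Lecture II. As before, each $x\in G^X$ turns $u_0,\ldots,u_{n-1}$ and $b$ into cochains on $X$.

\emph{Step 1: Choice of the sample.}
For an integer $M\geq 1$, let $\Omega_M\subset G^X$ be the Borel set of all $x$ for which all values of these cochains on $X$ satisfy $\|\cdot\|\leq M$. Some $\Omega_M$ is not meager, and hence is comeager in a non-empty open set $U$. Fix this $M$. From now on, $C$ denotes varying constants that depend only on $n$ and $M$, and $m$ is a sufficiently large integer.

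The set of $g\in G^X$ with $g+(\Phi_m-\Phi_m)^X\subset U$ is open, and it is non-empty for large $m$. After removing finitely many meager sets from it, we find $g$ with
\[
g+(\Phi_m-\Phi_m)^X\subset\Omega_M.
\]
We will choose $x$ uniformly from $g+\Phi_m^X$.

\emph{Step 2: Truncation.}
Call a label $s$ coarse if $w(s)>1/m$. Any other label has $|s|\leq\tau_m$, so that $|s|\leq m\tau_mw(s)$ by \eqref{eq:gain}. Therefore
\begin{equation}\label{eq:fine}
|\partial(1-\pi)a|\leq m\tau_m|a|\quad(a\in V_j,\ j\geq 1),\qquad
|\varepsilon(1-\pi)a|\leq m\tau_m|a|\quad(a\in F_0).
\end{equation}

Let $b_n(\sigma)$ be obtained from $b(\sigma)$ by keeping only those coordinates that belong to coarse labels and have absolute value $>\tau_m$. Let $x\in\Omega_M$. By \eqref{eq:gain}, the discarded coarse coordinates form a vector with $|\cdot|\leq Mm\tau_m$. Together with \eqref{eq:fine}, this gives $|\partial(b-b_n)(\sigma)|\leq 2Mm\tau_m$. Hence
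\[
|\delta(u_{n-1}-\partial b_n)|\leq\eta:=2(n+2)Mm\tau_m.
\]
By \eqref{eq:fine}, the spaces $V_0,\ldots,V_n$ form an $(M,\eta)$-complex.

\emph{Step 3: Counting labels.}
Let $\Lambda_\sigma(x)$ be the smallest set of labels that is closed under passing to children and contains the supports of $\pi u_j(\rho)$, $j<n$, and of $b_n(\rho)$, for all $\rho\subset\sigma$ of the appropriate sizes. It consists of coarse labels, and it satisfies condition (1) of Lemma~\ref{lem:sample}.

Let $x\in\Omega_M$. If $s$ occurs in $b_n(\rho)$ with coefficient $t$, then both $w(s)$ and $\omega(|t|)$ exceed $1/m$. So there are at most $Mm^2$ such labels, each of weight at most $Mm$. The same bounds hold for the labels of $\pi u_j(\rho)$, whose coefficients are integers.

Write $|\cdot|_1$ for the unweighted $\ell^1$-norm, so that $|\pi a|_1\leq m|a|$. If $w(s)\leq Mm$, then $\partial[s]$ is an integer vector with $|\partial[s]|\leq Mm$. So the children of $s$ again have weight at most $Mm$, and
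\begin{equation}\label{eq:children}
|\pi\partial[s]|_1\leq Mm^2.
\end{equation}
There are at most $n$ generations of children. Thus all labels in $\Lambda_\sigma(x)$ have weight at most $Mm$, and
\[
|\Lambda_\sigma(x)|\leq L:=Cm^{2n+2}.
\]

Lemma~\ref{lem:sample} now gives a set $H$, independent of $x$, with $|H|\leq m^C$. With probability at least $\tfrac12$, Proposition~\ref{prop:descent} applies with this $H$. In that event, the integer vector $v=\pi u_0(\alpha,\beta)$, which has $|v|_1\leq Mm$, satisfies
\begin{equation}\label{eq:almost}
v=\pi\partial c+h+e,\qquad |c|_1,\ |h|_1\leq Cm,\qquad |e|_1\leq Cm^2\tau_m.
\end{equation}
Here $c$ is supported in $\Lambda_X(x)\cap S_1$ and $h$ is supported in $H\cap S_0$.

\emph{Step 4: Removing the error.}
We claim that in this event there is an exact relation
\begin{equation}\label{eq:exact}
qv=\sum_{s\in\Lambda_X(x)\cap S_1}k_s\,\pi\partial[s]+\sum_{s\in H\cap S_0}l_s[s]
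\end{equation}
with integers $1\leq q\leq B$ and $|k_s|,|l_s|\leq B$, where $B=\exp(m^C)$, and where $q=1$ if $k=\Z$.

If $k=\Z$, then $c$, $h$ and $e$ are integer vectors. For large $m$ we have $|e|_1<1$, so $e=0$, and the claim follows.

Let $k=\R$. The vectors $\pi\partial[s]$ and $[s]$ on the right side of \eqref{eq:exact} are at most $m^C$ finitely supported integer vectors. By \eqref{eq:children}, each has $|\cdot|_1\leq Mm^2$. Choose a basis $v_1,\ldots,v_d$ of their span among them. If $v$ were not in the span, its Euclidean distance from the span would be
\[
\left(\frac{\det\operatorname{Gram}(v_1,\ldots,v_d,v)}{\det\operatorname{Gram}(v_1,\ldots,v_d)}\right)^{1/2}\geq(Mm^2)^{-d}\geq\exp(-m^C),
\]
since the numerator is a positive integer. As $\tau_m\leq 2^{-2^m}$, this contradicts \eqref{eq:almost} for large $m$. So $v$ lies in the span. Cramer's rule, applied to a non-zero $d\times d$ minor of $(v_1,\ldots,v_d)$, gives \eqref{eq:exact}. By Hadamard's inequality, all coefficients are at most $(Mm^2)^d$ in absolute value. This proves the claim.

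\emph{Step 5: The contradiction.}
We apply $\varepsilon$ to \eqref{eq:exact}. As $\varepsilon u_0(\alpha,\beta)=x_\beta-x_\alpha$ and $\varepsilon\partial=0$, the estimate \eqref{eq:fine} gives
\[
|\varepsilon v-(x_\beta-x_\alpha)|\leq Mm\tau_m,\qquad
|\varepsilon\pi\partial[s]|\leq Mm^2\tau_m\quad(s\in\Lambda_X(x)\cap S_1).
\]
Using $\tau_m\leq r_m/N_m$, we get for large $m$
\begin{equation}\label{eq:final}
\Big|q(x_\beta-x_\alpha)-\sum_{s\in H\cap S_0}l_ss\Big|\leq\exp(m^C)\,\tau_m<r_m/2.
\end{equation}

For large $m$ we also have $q\leq B\leq N_m$. So by \eqref{eq:separated}, once $x_\alpha$, $q$ and the $l_s$ are fixed, at most one $x_\beta\in g_\beta+\Phi_m$ satisfies \eqref{eq:final}. The number of choices for $q$ and the $l_s$ is at most $B(2B+1)^{|H|}\leq\exp(m^C)$. Hence the event of Step 3 has probability at most $\exp(m^C)/N_m$. This tends to $0$ as $m\to\infty$, while the probability is at least $\tfrac12$.
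\end{proof}

\newpage

\section{Lecture VI: Consequences and complements}

We close with some applications. First, we can now compute the projective dimension of every object in the category of Polish abelian groups, meaning the supremum of all $n$ with $\Ext^n(G,-)\neq 0$.

\begin{corollary}
A non-zero Polish abelian group has projective dimension $0$ if it is countable and free, $1$ if it is countable and not free, and $\infty$ if it is uncountable. In particular, the category of Polish abelian groups has infinite homological dimension.
\end{corollary}

\begin{proof}
A Polish group is discrete if and only if it is countable. Countable free groups are projective. Any other countable group has a non-split resolution of length one by countable free groups. The last case is Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $G$ has an open subgroup $G'$ of finite exponent, and let $E$ be an $F$-space. Then $\Ext^n(G,E)=0$ for all $n\geq 1$. Indeed, the exponent of $G'$ acts on $\Ext^n(G',E)$ both as zero and invertibly. Also $\Ext^n(G/G',E)=0$, since $G/G'$ is countable and $E$ is divisible. So the condition in Theorem~\ref{thm:main} cannot be dropped.
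\end{remark}

Next comes the question of Austin and Moore.

\begin{corollary}\label{cor:compact}
Let $G=\R/\Z$ or $G=\Z_p$. There is an $F$-space $E$, with trivial action of $G$, such that $H^n(G,E)\neq 0$ for all $n\geq 2$. For $G=\Z_p$, the same holds for cohomology with continuous cochains.
\end{corollary}

\begin{proof}
The first assertion is a case of Theorem~\ref{thm:main}. By Michael's zero-dimensional selection theorem, \cite{Michael}, continuous maps from $\Z_p^j$ lift along surjections of Polish groups. So for $G=\Z_p$, the $u_j$ can be chosen continuous. The resulting continuous cocycles are not even Borel coboundaries.
\end{proof}

\begin{remark}
The point of Corollary~\ref{cor:compact} is that the action is trivial. With a non-trivial action, there is a much softer example in degree one. Fix $0<p<1$, and let $\Z_2$ act by translation on the $\ell^p$-sum, over $i\geq 1$, of the subspaces of $\ell^p(\Z/2^i)$ of vectors with sum zero. Let $t_i^p=2^{-i(1-p)}$, and consider the continuous cocycle $g\mapsto(t_i(e_g-e_0))_i$. In the $i$-th summand, its only primitive is $t_i$ times the difference of $e_0$ and the uniform distribution. The $p$-th power of the quasi-norm of this vector is at least $\tfrac12$, so the cocycle is not a coboundary.
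\end{remark}

Commutativity of $G$ can be removed if we allow general Polish $G$-modules.

\begin{corollary}
Let $G$ be a second countable locally compact group that is not discrete. There is a Polish $G$-module whose measurable cohomology is non-zero in every degree $\geq 2$. Thus only discrete groups can have finite cohomological dimension in Moore's theory.
\end{corollary}

\begin{proof}
The group $G$ has a non-discrete closed abelian subgroup $G'$. If $G$ is not totally disconnected, take the closure of a non-trivial one-parameter subgroup, \cite{MZ}. Otherwise $G$ has an infinite compact open subgroup, and by Zelmanov's theorem, \cite{Zelmanov}, every infinite compact group has an infinite abelian subgroup; take its closure.

Apply Theorem~\ref{thm:main} to $G'$. By Shapiro's lemma, \cite[Theorem 6]{Moore}, the Polish $G$-module induced from $A$ has the same measurable cohomology as the $G'$-module $A$.
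\end{proof}

Finally, is an extension of topological vector spaces, formed in topological abelian groups, again a vector space? Cabello S\'anchez, \cite{Cabello}, proved this when the subgroup is a Banach space and the quotient is a quasi-Banach space. Bello, \cite{Bello}, gave further sufficient conditions. In general the answer is no, even when the quotient is a line.

\begin{corollary}
There is an exact sequence of Polish abelian groups
\[
0\to E\to\Gamma\to\R\to 0
\]
in which $E$ is an $F$-space, but $\Gamma$ is not isomorphic as a topological group to any real topological vector space.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives a non-split extension of this form. If $\Gamma$ were a topological vector space, the continuous additive map $\Gamma\to\R$ would be linear. Any line in $\Gamma$ outside its kernel would then split the extension.
\end{proof}

\end{document}
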